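\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bt}{\mathbf t}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title[Mixed problem for the Darcy-Forchheimer-Brinkman system]
{A direct approach to the mixed problem for the semilinear Darcy-Forchheimer-Brinkman system in Besov spaces on creased Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gutt, Kohr, Mikhailov and Wendland on the mixed Dirichlet-Neumann problem for the semilinear Darcy-Forchheimer-Brinkman system. The problem is posed on a bounded creased Lipschitz domain in $\R^3$, in $L_p$-based Besov spaces with $p$ near $2$. First, we compare the weak solution of the mixed problem for the Stokes system with one of its translates. Together with one differential identity, this shows that its trace belongs to $H^1_2$ and its traction to $L_2$. Then we pass to $p$ near $2$ by the stability of surjectivity under interpolation. Finally, we solve the semilinear problem by minimizing a convex functional. No earlier solvability theorem with $L_p$ boundary data is used, and the smallness assumption on the data is removed.
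\end{abstract}

\maketitle

\section{Introduction}

Boundary value problems for viscous flow in Lipschitz domains, with data in Lebesgue spaces, are usually treated by layer potentials and Rellich identities. Fabes, Kenig and Verchota \cite{FKV} solved the $L_2$ Dirichlet problem for the Stokes system in this way, and Dahlberg, Kenig and Verchota \cite{DKV} solved the traction problem. Mitrea and Wright \cite{MW} developed the corresponding theory in Sobolev and Besov spaces.

For mixed problems, an $L_2$ estimate of the gradient on the boundary requires a geometric condition. Brown \cite{Br} obtained such an estimate for the Laplace equation on creased domains, where the Dirichlet and Neumann parts meet at an angle less than $\pi$. Mitrea and Mitrea \cite{MM07} studied the Poisson problem on these domains, and Brown and Mitrea \cite{BM} treated the Lam\'e system. Brown, Mitrea, Mitrea and Wright \cite{BMMW} proved the $L_2$ result for the Stokes system. They showed by Rellich estimates that a boundary integral operator is semi-Fredholm, and computed its index by a homotopy to the Lam\'e system. For domains without a crease, see \cite{TOB} and the recent work \cite{KL}.

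The semilinear Darcy-Forchheimer-Brinkman system is a model of flow in porous media \cite{NB}. Its mixed problem with small $L_2$-based data was studied in \cite{KLW}; see also \cite{Gu} for related weak solutions. Gutt, Kohr, Mikhailov and Wendland \cite[Theorem 7.1]{GKMW} proved existence and uniqueness in Besov spaces for small $L_p$-based data, with $p$ near $2$, on creased domains in $\R^3$. Their proof starts from the theorem of \cite{BMMW}. It also uses a Fredholm theory for the Brinkman layer potentials, the Neumann problem for the Brinkman system, a Neumann-to-Dirichlet operator and a contraction argument.

In this paper we prove their theorem, for data of any size, without these ingredients (Theorem \ref{main}). The Rellich estimates of \cite{BMMW} apply to solutions already known to be regular, and this is why existence requires a separate index computation. We estimate the weak solution itself, in a boundary layer of width $\tau$, where every quantity is finite from the start (Theorem \ref{key}). A translation bounds the velocity gradient near the Dirichlet part and the stress near the Neumann part. One identity then bounds the two missing quantities, namely the pressure near the Dirichlet part and the vorticity near the Neumann part. Potentials serve only to represent solutions. Apart from basic properties of function spaces, we quote Korn's inequality, the solvability of $\dv v=q$, the boundedness of singular integrals, and the stability of surjectivity on interpolation scales.

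Several of the ideas have earlier sources. One-sided translations were used as test functions by Savar\'e \cite{Sa1,Sa2}, Ebmeyer \cite{Eb}, and Ebmeyer and Frehse \cite{EF}, to obtain regularity of Nikolskii type. Our first step is such an argument, and it is a finite difference form of Brown's Rellich identity \cite{Br}. The identity \eqref{rellich} is of the Rellich type used for pressure and boundary Korn estimates in \cite{DKV,MW,BMMW}, and we do not claim it as new. Passing from $p=2$ to nearby $p$ by interpolation is the device used in \cite{GKMW}, and the convexity argument is classical. Our contribution is to combine the translations and the identity at a fixed width $\tau$, so that they give the boundary regularity directly.

\section{Functional setting and useful results}

Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded Lipschitz domain with connected boundary, outward unit normal $\nu$ and surface measure $d\sigma$. The sets $S_D,S_N\subset\partial\Omega$ are non-empty disjoint admissible patches with a common boundary, whose closures cover $\partial\Omega$. Admissible means that they are relatively open and correspond to Lipschitz domains of $\R^{n-1}$ in local graph coordinates. We always assume that
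\begin{equation}\label{prange}
|p-2|\le 1/n,\qquad p^*=\max\{p,2\},\qquad 1/p+1/p'=1 .
\end{equation}
We use the same notation for spaces of scalar, vector and matrix functions, and we sum over repeated indices.

\subsection{Sobolev and Besov spaces}
Let $\gamma$ be the trace operator, and let $\partial^{\rm tan}_{jk}=\nu_j\partial_k-\nu_k\partial_j$. For $h\in L_p(\partial\Omega)$ put
\[
\langle\partial^{\rm tan}_{jk}h,\phi\rangle=-\int_{\partial\Omega}h\,\partial^{\rm tan}_{jk}\phi\,d\sigma,\qquad \phi\in C^\infty(\R^n).
\]
The space $H^1_p(\partial\Omega)$ consists of those $h$ for which all these derivatives belong to $L_p(\partial\Omega)$. In graph coordinates it is the usual space $W^1_p$ (see \cite{MW}). The space $H^1_p(S_D)$ consists of the restrictions to $S_D$, with the quotient norm. The spaces of solutions, Cauchy data and mixed data are
\begin{gather*}
\mathcal X_p=B^{1+1/p}_{p,p^*}(\Omega)\times B^{1/p}_{p,p^*}(\Omega),\\
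\mathcal C_p=H^1_p(\partial\Omega)\times L_p(\partial\Omega),\qquad
\mathcal D_p=H^1_p(S_D)\times L_p(S_N).
\end{gather*}
Write $H^1=W^1_2(\Omega)$. Under \eqref{prange} the embedding theorems give
\begin{equation}\label{emb}
W^2_p(\Omega)\times W^1_p(\Omega)\hookrightarrow\mathcal X_p\hookrightarrow H^1\times L_2(\Omega),\qquad
H^1_p(\partial\Omega)\hookrightarrow H^{1/2}_2(\partial\Omega).
\end{equation}
Functions in $H^1$, and their traces, belong to $L_p\cap L_{p'}$. If $n=3$, then $H^1\hookrightarrow L_6(\Omega)\hookrightarrow L_{2p}(\Omega)$. We also use the standard inequality
\begin{equation}\label{lift}
\|v\|_{B^{1+1/p}_{p,p^*}(\Omega)}\le C\big(\|v\|_{L_1(\Omega)}+\|\nabla v\|_{B^{1/p}_{p,p^*}(\Omega)}\big),
\end{equation}
which combines Poincar\'e's inequality with the description of Besov spaces by derivatives \cite[Chapter 4]{Tr}.

The families $\mathcal C_p$ and $\mathcal D_p$, after complexification, are complex interpolation scales in the parameter $1/p$ (see \cite[(3.11) and Proposition 4.2]{MM07}). The next result is in \cite[Theorem 2.3]{KM}; see also \cite{Sn}.

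\begin{lemma}\label{stab}
Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be compatible couples of complex Banach spaces. Let $T$ be a linear operator that is bounded from $X_j$ to $Y_j$ for $j=0,1$. Then the set of $\theta\in(0,1)$ for which $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ is surjective is open.
\end{lemma}

\subsection{Conormal derivatives and boundary layers}
We write $(\nabla u)_{ij}=\partial_ju_i$ and
\[
\bS(u)=\nabla u+(\nabla u)^\top,\qquad \bT(u,\pi)=\bS(u)-\pi I .
\]
Thus $\dv\bT(u,\pi)=\triangle u-\nabla\pi$ when $\dv u=0$. Let $(u,\pi)\in H^1\times L_2(\Omega)$, and suppose that $\dv\bT(u,\pi)\in L_p(\Omega)$. The conormal derivative $\bt(u,\pi)\in H^{-1/2}_2(\partial\Omega)$ is defined by
\begin{equation}\label{conormal}
\langle\bt(u,\pi),\gamma v\rangle=\int_\Omega\big(\bT(u,\pi):\nabla v+v\cdot\dv\bT(u,\pi)\big),\qquad v\in H^1 .
\end{equation}
For divergence-free $u$ and $(u,\pi)\in\mathcal X_p$, this is the canonical conormal derivative $\bt^+_\alpha(u,\pi)$ of \cite{GKMW}, since the two terms containing $\alpha$ in its definition cancel.

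Let $\Omega_\tau=\{x\in\Omega:\dist(x,\partial\Omega)<\tau\}$ and
\[
[F]_p=\limsup_{\tau\to0}\ \tau^{-1/p}\|F\|_{L_p(\Omega_\tau)} .
\]
Let $M(F)$ be the non-tangential maximal function, taken over cones of a fixed large aperture. Integration along vertical segments in graph coordinates gives, for $1<q<\infty$ and small $\tau$,
\begin{gather}
[F]_q\le C\|M(F)\|_{L_q(\partial\Omega)},\label{layerM}\\
\|F\|_{L_q(\Omega_\tau)}\le C\tau^{1/q}\|\gamma F\|_{L_q(\partial\Omega)}+C\tau\|\nabla F\|_{L_q(\Omega)}.\label{layerW}
\end{gather}
In particular, $[F]_q\le C\|\gamma F\|_{L_q(\partial\Omega)}$ for $F\in W^1_q(\Omega)$.

\begin{lemma}\label{traces}
Let $(u,\pi)\in H^1\times L_2(\Omega)$ and $\dv\bT(u,\pi)\in L_p(\Omega)$. If $[\nabla u]_p$ and $[\pi]_p$ are finite, then $(\gamma u,\bt(u,\pi))\in\mathcal C_p$ and
\[
\|(\gamma u,\bt(u,\pi))\|_{\mathcal C_p}\le C\big([\nabla u]_p+[\pi]_p+\|u\|_{H^1}\big).
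\]
\end{lemma}

\begin{proof}
Let $F\in L_2(\Omega)$ be a vector field with $\dv F\in L_p(\Omega)$ and $[F]_p<\infty$. The functional $\ell(\phi)=\int_\Omega(F\cdot\nabla\phi+\phi\dv F)$ vanishes on Lipschitz functions that are zero on $\partial\Omega$. Put $\chi_\tau=(1-\dist(\cdot,\partial\Omega)/\tau)^+$. For smooth $\phi$ we have, as $\tau\to0$,
\[
|\ell(\phi)|=|\ell(\chi_\tau\phi)|\le\frac1\tau\int_{\Omega_\tau}|F||\phi|+o(1).
\]
Hence $|\ell(\phi)|\le[F]_p[\phi]_{p'}\le C[F]_p\|\phi\|_{L_{p'}(\partial\Omega)}$. So $\ell$ is represented by a function in $L_p(\partial\Omega)$ of norm at most $C[F]_p$.

If $F$ is a row of $\bT(u,\pi)$, then $\ell$ is the corresponding component of $\bt(u,\pi)$. If $F=(\partial_ku_i)e_j-(\partial_ju_i)e_k$, then $\dv F=0$, and $\ell=\partial^{\rm tan}_{jk}\gamma u_i$ by the divergence theorem. Finally, $\|\gamma u\|_{L_p(\partial\Omega)}\le C\|u\|_{H^1}$.
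\end{proof}

\subsection{Weak solutions}
Let $V=\{v\in H^1:\gamma v=0\text{ on }S_D\}$. We need two classical facts. The first is Korn's inequality (see \cite{Ni}), which for $S_D\ne\emptyset$ takes the form
\begin{equation}\label{korn}
\|v\|_{H^1}\le C\|\bS(v)\|_{L_2(\Omega)},\qquad v\in V.
\end{equation}
The second is that
\begin{equation}\label{bog}
\dv:V\to L_2(\Omega)\quad\text{has a bounded right inverse.}
\end{equation}
For functions of mean zero this is Bogovski\u\i's theorem \cite{Bo}. The general case follows by adding a multiple of a fixed field in $V$ with non-zero flux through $S_N$.

Let $\alpha,\beta\ge0$, with $\beta=0$ unless $n=3$. We consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
\triangle u-\alpha u-\beta|u|u-\nabla\pi=f,\quad \dv u=0\quad\text{in }\Omega,\\[2pt]
\gamma u|_{S_D}=h_0,\qquad \bt(u,\pi)|_{S_N}=g_0,
\end{array}\right.
\end{equation}
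with $f\in L_p(\Omega)$ and $(h_0,g_0)\in\mathcal D_p$, and we put
\[
\dd=\|f\|_{L_p(\Omega)}+\|h_0\|_{H^1_p(S_D)}+\|g_0\|_{L_p(S_N)} .
\]
A solution in $H^1\times L_2(\Omega)$ is called \emph{weak}. Lipschitz functions with compact support in $S_N$ are dense in $\gamma V$ for the $H^{1/2}_2$ norm, by \cite[Theorem 3.29]{Mc} applied in graph coordinates. Hence the first equation and the Neumann condition in \eqref{P} are together equivalent to
\begin{equation}\label{weak}
\int_\Omega\bT(u,\pi):\nabla v+\int_\Omega(f+\alpha u+\beta|u|u)\cdot v=\int_{S_N}g_0\cdot v\,d\sigma,\qquad v\in V.
\end{equation}

\begin{lemma}\label{weaksol}
Problem \eqref{P} has exactly one weak solution, and
\[
\|u\|_{H^1}^2\le C\dd^2(1+\beta\dd),
\]
with $C$ independent of $\beta$. If $\alpha=\beta=0$, then also $\|\pi\|_{L_2(\Omega)}\le C\dd$.
\end{lemma}

\begin{proof}
By \eqref{emb}, the trace theorem and \eqref{bog}, there is a divergence-free $w$ with $\gamma w|_{S_D}=h_0$ and $\|w\|_{H^1}\le C\dd$. On the closed affine space $\{u\in w+V:\dv u=0\}$ consider
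\[
J(u)=\int_\Omega\Big(\frac14|\bS(u)|^2+\frac\alpha2|u|^2+\frac\beta3|u|^3+f\cdot u\Big)-\int_{S_N}g_0\cdot u\,d\sigma .
\]
By \eqref{korn}, this continuous functional is strictly convex and satisfies $J(u)\ge c\|u\|^2_{H^1}-C\dd^2$. So it has a unique minimizer $u$, and the inequality $J(u)\le J(w)$ gives the bound for $u$.

By convexity, $u$ is the only element of the affine space that satisfies \eqref{weak} for all divergence-free $v\in V$. For such $v$ the pressure drops out of \eqref{weak}. By \eqref{bog}, a bounded functional on $V$ that vanishes on these $v$ has the form $\int_\Omega\pi\dv v$ for a unique $\pi\in L_2(\Omega)$, whose norm is controlled by that of the functional. This gives the pressure and its bound.
\end{proof}

\section{Integral potentials for the Stokes system}

The results of this section are standard (cf. \cite{MW}) and hold on every bounded Lipschitz domain. We derive them from the boundedness of singular integrals.

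\subsection{The Newtonian potential}
Let $\Gamma$ be the fundamental solution of the Laplacian. Let $\mathcal G$ be the Stokes fundamental velocity tensor, which is homogeneous of degree $2-n$. For compactly supported distributions $F$ and $\kappa$, the system
\begin{equation}\label{whole}
\triangle v-\nabla q=F,\qquad \dv v=\kappa\qquad\text{in }\R^n
\end{equation}
has the solution
\begin{equation}\label{formula}
v=-\mathcal G*F+\nabla\Gamma*\kappa,\qquad q=\kappa-\dv(\Gamma*F).
\end{equation}
It is the only solution that tends to zero at infinity, by Liouville's theorem applied first to $q$ and then to $v$.

Take $\kappa=0$, and let $F$ be the extension by zero of $f\in L_p(\Omega)$. Denote the restriction of \eqref{formula} to $\Omega$ by $(\mathbf Nf,\mathcal Qf)$. The Calder\'on-Zygmund theorem bounds this pair in $W^2_p(\Omega)\times W^1_p(\Omega)$. By \eqref{emb}, \eqref{layerW} and Lemma \ref{traces},
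\begin{equation}\label{newton}
\|(\mathbf Nf,\mathcal Qf)\|_{\mathcal X_p}+\|(\gamma\mathbf Nf,\bt(\mathbf Nf,\mathcal Qf))\|_{\mathcal C_p}\le C\|f\|_{L_p(\Omega)} .
\end{equation}

\subsection{Layer potentials}
Let $K\in C^\infty(\R^n\setminus\{0\})$ be odd and homogeneous of degree $1-n$. Then, for $\psi\in L_p(\partial\Omega)$,
\begin{equation}\label{cmm}
\|M(K*(\psi\,d\sigma))\|_{L_p(\partial\Omega)}+\|K*(\psi\,d\sigma)\|_{B^{1/p}_{p,p^*}(\Omega)}\le C\|\psi\|_{L_p(\partial\Omega)} .
\end{equation}
The first bound is the usual consequence of the Coifman-McIntosh-Meyer theorem \cite{CMM}. For the second, see \cite[Proposition 2.68]{MM13}.

\begin{lemma}\label{pot}
There is a bounded linear operator $\mathcal P:\mathcal C_p\to\mathcal X_p$, independent of $p$, with the following properties.
\begin{itemize}
\item[(i)] The pair $(v,q)=\mathcal P(h,g)$ satisfies $\triangle v=\nabla q$ and $\dv v=0$ in $\Omega$, and
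\[
\|(\gamma v,\bt(v,q))\|_{\mathcal C_p}\le C\|(h,g)\|_{\mathcal C_p}.
\]
\item[(ii)] Let $(u,\pi)\in H^1\times L_2(\Omega)$ satisfy $\triangle u=\nabla\pi$ and $\dv u=0$. If $(\gamma u,\bt(u,\pi))\in\mathcal C_2$, then $(u,\pi)=\mathcal P(\gamma u,\bt(u,\pi))$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $(h,g)\in\mathcal C_p$, consider the following system for $(v,q)$ in $\R^n$:
\begin{equation}\label{Z}
\operatorname{tr}Z=0,\quad \dv(Z+Z^\top-qI)=-g\,d\sigma,\quad\text{where }Z_{ij}=\partial_jv_i+h_i\nu_j\,d\sigma .
\end{equation}
It has the form \eqref{whole}, with $F$ and $\kappa$ supported in $\partial\Omega$. Let $(v,q)$ be its solution \eqref{formula}, and let $\mathcal P(h,g)$ be the restriction to $\Omega$. This is the usual combination of a single and a double layer potential, and it solves the homogeneous Stokes system in $\Omega$. The kernels acting on $g$ and $h$ in the formula for $v$ are $O(|x|^{2-n})$ and $O(|x|^{1-n})$. Hence $\|v\|_{L_1(\Omega)}\le C\|(h,g)\|_{\mathcal C_p}$.

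By the definition of the tangential derivatives,
\begin{equation}\label{curlZ}
\partial_kZ_{ij}-\partial_jZ_{ik}=(\partial^{\rm tan}_{jk}h_i)\,d\sigma .
\end{equation}
Write \eqref{curlZ} and the second equation of \eqref{Z} as $L(Z,q)=\psi\,d\sigma$. Here $L$ is a homogeneous first order operator with constant coefficients, acting on pairs formed by a trace-free matrix and a scalar. Also $\|\psi\|_{L_p(\partial\Omega)}\le C\|(h,g)\|_{\mathcal C_p}$.

The symbol of $L$ is injective for $\xi\ne0$. Indeed, $\xi_kZ_{ij}=\xi_jZ_{ik}$ gives $Z=z\otimes\xi$, with $z\cdot\xi=\operatorname{tr}Z=0$. The remaining equation $|\xi|^2z=q\xi$ then gives $z=0$ and $q=0$. So $L^*L$ is elliptic, and it has an even fundamental solution $\Phi$ that is smooth off the origin and homogeneous of degree $2-n$. Since $(Z,q)$ is tempered and tends to zero at infinity, Liouville's theorem gives
\[
(Z,q)=\Phi*L^*(\psi\,d\sigma)=K*(\psi\,d\sigma).
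\]
The entries of $K$ are linear combinations of first derivatives of $\Phi$, so \eqref{cmm} applies. As $Z=\nabla v$ in $\Omega$, the boundedness of $\mathcal P$ follows from \eqref{lift}. Property (i) follows from \eqref{layerM} and Lemma \ref{traces}.

For (ii), extend $(u,\pi)$ by zero and take $(h,g)=(\gamma u,\bt(u,\pi))$. The corresponding matrix $Z$ is the extension of $\nabla u$ by zero, so \eqref{Z} holds by \eqref{conormal}. The assertion follows from uniqueness for \eqref{whole}.
\end{proof}

\section{The mixed Dirichlet-Neumann problem for the Stokes system}

In this section $\alpha=\beta=0$.

\subsection{Creased Lipschitz domains}
We use the definition of \cite{MM07,GKMW}, and write $x'=(x_1,\dots,x_{n-1})$ and $x''=(x_2,\dots,x_{n-1})$.

\begin{definition}\label{creased}
The domain $\Omega$ is \emph{creased} if $\partial\Omega$ is covered by finitely many open balls $B_r$ with the following property. In the concentric ball $B_{2r}$, after a rigid motion, the sets $\Omega$, $S_D$ and $S_N$ coincide with
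\[
O=\{x_n>\varphi(x')\},\qquad \partial O\cap\{x_1<\Psi(x'')\},\qquad \partial O\cap\{x_1>\Psi(x'')\}.
\]
Here $\varphi$ and $\Psi$ are Lipschitz functions on $\R^{n-1}$ and $\R^{n-2}$, and
\[
\partial_1\varphi\le-\delta_D\ \text{ a.e. where }x_1<\Psi(x''),\qquad
\partial_1\varphi\ge\delta_N\ \text{ a.e. where }x_1>\Psi(x''),
\]
for some constants $\delta_D,\delta_N\ge0$ with $\delta_D+\delta_N>0$.
\end{definition}

The crease enters only through the next lemma. It says that lines of a suitable direction enter $O$ through the Dirichlet part and leave it through the Neumann part.

\begin{lemma}\label{lens}
There are orthonormal coordinates $(x_1,y)\in\R\times\R^{n-1}$ and Lipschitz functions $a,b$ on $\R^{n-1}$ such that
\[
O=\{a(y)<x_1<b(y)\}.
\]
The Dirichlet and Neumann parts of $\partial O$ are $\{x_1=a(y)<b(y)\}$ and $\{x_1=b(y)>a(y)\}$, respectively.
\end{lemma}

\begin{proof}
In the coordinates of Definition \ref{creased}, put
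\[
e=\big(1,0,\dots,0,\tfrac12(\delta_N-\delta_D)\big),\qquad \delta=\tfrac12(\delta_N+\delta_D),
\]
and let $\rho=x_n-\varphi(x')$ and $\lambda=x_1-\Psi(x'')$. Then $\partial_e\lambda=1$. Moreover, $\partial_e\rho\ge\delta$ a.e. where $\lambda<0$, and $\partial_e\rho\le-\delta$ a.e. where $\lambda>0$. With $\lambda^\pm=\max\{\pm\lambda(x),0\}$, define
\[
\rho_D(x)=\rho(x-\lambda^+e)+\delta\lambda^+,\qquad \rho_N(x)=\rho(x+\lambda^-e)+\delta\lambda^- .
\]
These functions are Lipschitz, and $\partial_e\rho_D\ge\delta$, $\partial_e\rho_N\le-\delta$ a.e. in $\R^n$. So, in orthonormal coordinates with first axis along $e$, we have $\{\rho_D>0\}=\{x_1>a(y)\}$ and $\{\rho_N>0\}=\{x_1<b(y)\}$, with Lipschitz $a$ and $b$. It remains to note that $\rho=\min\{\rho_D,\rho_N\}$, and that $\rho_D-\rho_N$ has the sign of $\lambda$.
\end{proof}

\subsection{Boundary data in $L_2$-based spaces}

\begin{theorem}\label{key}
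Let $\Omega$ be creased, $f=0$ and $(h_0,g_0)\in\mathcal D_2$. Then the weak solution of \eqref{P} with $\alpha=\beta=0$ satisfies
\[
[\nabla u]_2+[\pi]_2\le C\dd .
\]
Consequently $(\gamma u,\bt(u,\pi))\in\mathcal C_2$.
\end{theorem}

\begin{proof}
\emph{Localization.} The pair $(u,\pi)$ is smooth in $\Omega$, because $\triangle\pi=0$ and $\triangle u=\nabla\pi$. Fix one of the balls of Definition \ref{creased}, with the coordinates of Lemma \ref{lens}. Choose $\chi\in C_c^\infty(B_{5r/4})$ with $\chi=1$ on $B_r$, and put
\[
U=\chi u,\quad P=\chi\pi,\quad E=\bS(U),\quad W=\nabla U-(\nabla U)^\top,\quad \kappa=\dv U=u\cdot\nabla\chi .
\]
Functions with compact support in $B_{2r}$ are regarded as functions on either $\Omega$ or $O$. We write $\|\cdot\|_A$ for the norm in $L_2(A)$, and omit $A$ when $A=O$.

We have $E-PI=\chi\bT(u,\pi)+R$, where $R=u\otimes\nabla\chi+\nabla\chi\otimes u\in H^1$. Testing \eqref{weak} with $\chi v$, and integrating the term with $R$ by parts, we obtain
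\begin{equation}\label{loc}
\int_OP\dv v=\int_OE:\nabla v+\int_OF\cdot v-\int_{S_N}G\cdot v\,d\sigma,\qquad v\in V,
\end{equation}
where $F=\bT(u,\pi)\nabla\chi+\dv R$ and $G=\chi g_0+(\gamma R)\nu$. By Lemma \ref{weaksol},
\[
\|U\|_{H^1}+\|P\|+\|\kappa\|_{H^1}+\|F\|+\|G\|_{S_N}\le C\dd .
\]

Let $\tau\in(0,r/4)$ be small. Define the layers
\[
A_D=O\cap\{x_1<a(y)+\tau\},\qquad A_N=O\cap\{x_1>b(y)-\tau\},\qquad A=A_D\cup A_N,
\]
and the finite quantities $m,X,Y\ge0$ given by
\[
m=\tau^{1/2}\dd,\qquad X^2=\|\nabla U\|_A^2+\|P\|_A^2,\qquad Y^2=m^2+mX .
\]
We shall prove that $X\le Cm$. All constants are independent of $\tau$.

\smallskip
\emph{The translation.} Suppose that $v\in H^1$ has compact support in $B_{7r/4}$, and that $\gamma v|_{S_D}\in H^1_2(S_D)$. Put
\[
v^\tau(x_1,y)=v\big(\max\{x_1-\tau,a(y)\},\,y\big),\qquad (x_1,y)\in O,
\]
where $v(a(y),y)$ means the trace. In other words, we continue $v$ across $S_D$ as a function independent of $x_1$, and then translate it by $\tau e_1$. The continuation has the same trace from both sides of $S_D$. Hence $v^\tau\in H^1$, and $v^\tau=v$ on $S_D$, so that $v-v^\tau\in V$. Integration in $x_1$ gives
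\begin{equation}\label{shift}
\|v-v^\tau\|\le\tau\|\nabla v\|,\qquad \|v-v^\tau\|_{S_N}\le C\tau^{1/2}\|\nabla v\|_{A_N}.
\end{equation}
Note also that translation by $\tau e_1$ maps $O\setminus A_N$ onto $O\setminus A_D$, up to null sets.

\smallskip
\emph{Step 1: the gradient on $A_D$ and the strain on $A_N$.} Let $w=U-U^\tau$ and $E^\tau=\bS(U^\tau)$. On $A_D$ we have $U^\tau(x_1,y)=(\chi h_0)(a(y),y)$, and therefore
\begin{equation}\label{AD}
\|\nabla U^\tau\|_{A_D}\le Cm .
\end{equation}
On $O\setminus A_D$ we have $E^\tau=E(\cdot-\tau e_1)$, and therefore $\|E\|^2-\|E^\tau\|^2=\|E\|^2_{A_N}-\|E^\tau\|_{A_D}^2$. Since $4E:\nabla w=|E|^2-|E^\tau|^2+|E-E^\tau|^2$, identity \eqref{loc} with $v=w$ becomes
\begin{equation}\label{energy}
\|E\|_{A_N}^2+\|E-E^\tau\|^2=\|E^\tau\|_{A_D}^2+4\int_O(P\dv w-F\cdot w)+4\int_{S_N}G\cdot w\,d\sigma .
\end{equation}
By \eqref{shift}, the terms with $F$ and $G$ are bounded by $Cm^2$ and $CmX$. On $O\setminus A_D$ we have $\dv w=\kappa-\kappa(\cdot-\tau e_1)$, whose norm there is at most $C\tau\dd$. On $A_D$ we have $\dv w=\kappa-\dv U^\tau$, whose norm there is at most $Cm$, by \eqref{layerW} and \eqref{AD}. Hence $|\int_OP\dv w|\le Cm^2+CmX$, and the right side of \eqref{energy} is at most $CY^2$.

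Korn's inequality \eqref{korn} now gives $\|\nabla w\|\le C\|E-E^\tau\|\le CY$. Using \eqref{AD} again, we obtain
\begin{equation}\label{step1}
\|\nabla U\|_{A_D}+\|E\|_{A_N}+\|E-E^\tau\|\le CY .
\end{equation}

\smallskip
\emph{Step 2: the pressure on $A_N$.} Use \eqref{bog}, and multiply by a fixed cut-off function. This gives $v\in V$, with compact support in $B_{7r/4}$, such that
\[
\dv v=P\,1_{A_N}\ \text{ in }O\cap B_{3r/2},\qquad \|v\|_{H^1}\le C\|P\|_{A_N}.
\]
We have $v^\tau=0$ on $A_D$. For $x\in O\setminus A_D$, the point $x-\tau e_1$ is not in $A_N$. Hence $\dv v^\tau=0$ on the support of $P$, and
\[
\int_OP\dv(v-v^\tau)=\|P\|^2_{A_N}.
\]
A change of variables gives
\[
\int_OE:\nabla(v-v^\tau)=\int_{A_N}E:\nabla v+\int_{O\setminus A_N}\big(E-E(\cdot+\tau e_1)\big):\nabla v .
\]
The difference in the last integral is a translate of $(E^\tau-E)|_{O\setminus A_D}$. So the right side is at most $CY\|\nabla v\|$, by \eqref{step1}. Now test \eqref{loc} with $v-v^\tau$. By \eqref{shift}, the terms with $F$ and $G$ are bounded by $Cm\|\nabla v\|$. Therefore
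\begin{equation}\label{step2}
\|P\|_{A_N}\le CY .
\end{equation}

\smallskip
\emph{Step 3: the pressure on $A_D$ and the vorticity on $A_N$.} Put $F'=F-2\nabla\kappa$. In $O$ we have
\[
\partial_jE_{ij}=\partial_iP+F_i,\qquad \partial_jW_{ij}=\partial_iP+F_i',\qquad \partial_1W_{ij}=\partial_jE_{i1}-\partial_iE_{j1}.
\]
Since $W$ is antisymmetric and $E$ is symmetric, it follows that
\begin{align*}
\tfrac12\partial_1|W|^2&=2W_{ij}\partial_jE_{i1}=2\partial_j(W_{ij}E_{i1})-2(\partial_iP+F'_i)E_{i1},\\
(\partial_iP)E_{i1}&=\partial_j(PE_{j1})-P(\partial_1P+F_1).
\end{align*}
Hence
\begin{equation}\label{rellich}
\partial_1\big(\tfrac12|W|^2-P^2\big)=2\partial_j\big(W_{ij}E_{i1}-PE_{j1}\big)+2\big(PF_1-F_i'E_{i1}\big).
\end{equation}
The last term has $L_1$ norm at most $C\dd^2$.

Multiply \eqref{rellich} by $\theta=\min\{x_1-a(y),\,b(y)-x_1,\,\tau\}$ and integrate by parts. There is no boundary term: one may use $(\theta-\eta)^+$ and let $\eta\downarrow0$. We have $0\le\theta\le\tau$ and $|\nabla\theta|\le C1_A$. Moreover, $\partial_1\theta$ equals $1$ and $-1$, respectively, on the sets
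\[
A_D'=A_D\cap\{2x_1<a+b\},\qquad A_N'=A_N\cap\{2x_1>a+b\},
\]
which partition $A$ up to a null set. We obtain
\[
\|P\|^2_{A_D'}+\tfrac12\|W\|^2_{A_N'}\le\tfrac12\|W\|^2_{A_D'}+\|P\|^2_{A_N'}+CX\|E\|_A+Cm^2 .
\]
By \eqref{step1} and \eqref{step2}, the right side is at most $C(Y^2+XY)$.

\smallskip
\emph{Conclusion.} We have $2\nabla U=E+W$ and $A=A_D\cup A_N'=A_D'\cup A_N$, up to null sets. So the three steps give $X^2\le C(Y^2+XY)$. It follows that $X^2\le CY^2=C(m^2+mX)$, and thus $X\le Cm$.

On $B_r$ we have $(U,P)=(u,\pi)$. Since $a$ and $b$ are Lipschitz, $\Omega_{c\tau}\cap B_r\subset A$ for some fixed $c>0$. For small $\tau$ the balls $B_r$ cover $\Omega_{c\tau}$. Summing over them, we get
\[
\|\nabla u\|_{L_2(\Omega_{c\tau})}+\|\pi\|_{L_2(\Omega_{c\tau})}\le C\tau^{1/2}\dd .
\]
This is the required estimate. The last assertion follows from Lemma \ref{traces}.
\end{proof}

\subsection{The Poisson problem with data in $L_p$-based spaces}

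\begin{theorem}\label{stokes}
Let $\Omega$ be creased. There is $\varepsilon\in(0,1/n)$, depending only on $\Omega$ and $S_D$, with the following property. If $|p-2|<\varepsilon$, $f\in L_p(\Omega)$ and $(h_0,g_0)\in\mathcal D_p$, then the weak solution of \eqref{P} with $\alpha=\beta=0$ satisfies
\[
\|(u,\pi)\|_{\mathcal X_p}+\|(\gamma u,\bt(u,\pi))\|_{\mathcal C_p}\le C\dd .
\]
\end{theorem}

\begin{proof}
For $(v,q)=\mathcal P(h,g)$, put $T(h,g)=(\gamma v|_{S_D},\bt(v,q)|_{S_N})$. By Lemma \ref{pot}(i), the operator $T:\mathcal C_p\to\mathcal D_p$ is bounded for $|p-2|\le1/n$.

It is surjective for $p=2$. Indeed, let $(u,\pi)$ be the weak solution with $f=0$ and data $(h_0,g_0)\in\mathcal D_2$. Its Cauchy data belong to $\mathcal C_2$ by Theorem \ref{key}, and $T$ maps them to $(h_0,g_0)$ by Lemma \ref{pot}(ii). By Lemma \ref{stab}, $T$ remains surjective for all $p$ in some interval $|p-2|<\varepsilon$.

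For such $p$, the open mapping theorem and \eqref{newton} provide $(h,g)\in\mathcal C_p$, of norm at most $C\dd$, with
\[
T(h,g)=\big(h_0-\gamma\mathbf Nf|_{S_D},\ g_0-\bt(\mathbf Nf,\mathcal Qf)|_{S_N}\big).
\]
The pair $(\mathbf Nf,\mathcal Qf)+\mathcal P(h,g)$ solves \eqref{P}, and it satisfies the estimate by \eqref{newton} and Lemma \ref{pot}. By \eqref{emb} and Lemma \ref{weaksol}, it is the weak solution.
\end{proof}

\section{The mixed Dirichlet-Neumann problem for the semilinear Darcy-Forchheimer-Brinkman system in Besov spaces}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded creased Lipschitz domain with connected boundary, decomposed into the admissible patches $S_D$ and $S_N$. Let $\alpha,\beta\ge0$. Then there is $\varepsilon>0$, independent of $\alpha$ and $\beta$, such that the following holds for $p\in(2-\varepsilon,2+\varepsilon)$. For all data
\[
(f,h_0,g_0)\in L_p(\Omega)\times H^1_p(S_D)\times L_p(S_N),
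\]
problem \eqref{P} has exactly one solution
\[
(u,\pi)\in B^{1+1/p}_{p,p^*}(\Omega)\times B^{1/p}_{p,p^*}(\Omega).
\]
Moreover, $\gamma u\in H^1_p(\partial\Omega)$, $\bt(u,\pi)\in L_p(\partial\Omega)$, and
\begin{equation}\label{final}
\|(u,\pi)\|_{\mathcal X_p}+\|\gamma u\|_{H^1_p(\partial\Omega)}+\|\bt(u,\pi)\|_{L_p(\partial\Omega)}\le C\,\dd\,(1+\beta\dd)^2,
\end{equation}
where $\dd$ is the sum of the norms of the data and $C=C(\Omega,S_D,\alpha,p)$. For $\beta=0$ the same statement holds in $\R^n$ for every $n\ge3$.
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Theorem \ref{stokes}. Let $(u,\pi)$ be the weak solution given by Lemma \ref{weaksol}, and put $\tilde f=f+\alpha u+\beta|u|u$. We have $H^1\hookrightarrow L_p(\Omega)$, and $H^1\hookrightarrow L_{2p}(\Omega)$ if $n=3$. Hence
\[
\|\tilde f\|_{L_p(\Omega)}\le\dd+C\|u\|_{H^1}+C\beta\|u\|_{H^1}^2\le C\dd(1+\beta\dd)^2 .
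\]
The pair $(u,\pi)$ is the weak solution of the mixed problem for the Stokes system with data $(\tilde f,h_0,g_0)$. So Theorem \ref{stokes} gives its regularity and \eqref{final}. Every solution in $\mathcal X_p$ is weak by \eqref{emb}, so uniqueness follows from Lemma \ref{weaksol}.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 7.1]{GKMW}. Choose any $\zeta_p>0$, and put
\[
C_*=C(1+\beta\zeta_p)^2,\qquad \eta_p=C_*\zeta_p .
\]
If $\dd\le\zeta_p$, then the left side of \eqref{final} is at most $C_*\dd$. This gives both estimates of that theorem, as well as the bound $\|u\|_{B^{1+1/p}_{p,p^*}(\Omega)}\le\eta_p$. The solution is unique in the whole space $\mathcal X_p$, and in particular among the solutions that satisfy this bound.
\end{remark}

\end{document}
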